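\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Well-Posedness for the\\ Noisy Hegselmann--Krause Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chazelle, Jiu, Li and Wang on the mean-field equation of the noisy Hegselmann--Krause model. It states that the weak solution is global, unique, nonnegative and regular, and that it tends exponentially to the uniform state when the noise is large. Two estimates suffice. A bilinear bound in a weighted Fourier norm gives uniqueness and constructs a solution that is already smooth. An energy inequality gives nonnegativity, global existence and stability. The proof needs only square-integrable data and yields a weaker stability condition.
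\end{abstract}

\section{Introduction}

Bounded-confidence models describe a population whose members listen only to opinions close to their own. The best known is due to Hegselmann and Krause~\cite{HK}. In its noisy, continuous-time version, the opinions $x_1,\dots,x_N$ obey
\begin{equation}
dx_i=-\frac1N\sum_{j:\,|x_i-x_j|\le R}(x_i-x_j)\,dt+\sigma\,dW^{(i)}_t ,
\end{equation}
with independent Brownian motions $W^{(i)}$. The drift gathers the opinions into clusters and the noise scatters them. Letting $N\to\infty$ leads to a nonlinear Fokker--Planck equation for their density, which has been used to study cluster formation~\cite{GPY} and phase transitions~\cite{CGPS,MR,WLEC}.

Fix $\sigma>0$ and $0<R<\ell$, and put $U=[-\ell,\ell]$ and $\nu=\sigma^2/2$. The problem is to find a function $\rho(x,t)$, of period $2\ell$ in $x$, such that
\begin{equation}\label{eq:pde}
\rho_t=\nu\rho_{xx}+(\rho G_\rho)_x,\qquad \rho(\cdot,0)=\rho_0,
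\qquad\text{where}\quad G_u(x)=\int_{-R}^{R}y\,u(x-y)\,dy .
\end{equation}
The datum $\rho_0$ is a probability density on $U$. For $\rho_0\in H^3_{per}(U)$, Chazelle, Jiu, Li and Wang~\cite[Theorem~4.5]{CJLW} proved that \eqref{eq:pde} has a unique weak solution, that it is nonnegative and belongs to $C^1((0,\infty);C^2_{per}(U))$, and that it converges exponentially in $L^2$ to $1/(2\ell)$ whenever
\begin{equation}\label{eq:old}
\sigma^2>\frac{2\ell}{\pi}\Bigl(2R+\frac{R^2}{\sqrt3\,\ell}\Bigr).
\end{equation}

Their proof solves a sequence of linear parabolic problems, passes to the limit, removes a mollification of the data, and then gains regularity by induction, first in space and then in time. Carrillo, Gvalani, Pavliotis and Schlichting~\cite{CGPS} carried this scheme over to $W^{2,\infty}$ potentials in any dimension. For rough potentials, Carrillo, Salmaniw and Skrzeczkowski~\cite{CSS} use compactness followed by Schauder theory. A more direct route is a contraction argument for Duhamel's formula, as in Giunta, Hillen, Lewis and Potts~\cite{GHLP} and Karch and Soga~\cite{KS}. It produces a mild solution with values in a Lebesgue space, whose regularity must then be established by further estimates or by parabolic theory.

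\paragraph{Main Results.}
We prove the theorem of~\cite{CJLW} with no approximating problems, no compactness and no regularity bootstrap. The point is to run the contraction in a norm that weights the Fourier mode of frequency $k$ by $e^{\mu t|k|}$, for a suitable $\mu>0$. The weight costs nothing: it is submultiplicative in $k$, the heat flow absorbs it, and it equals $1$ at $t=0$. The fixed point therefore has exponentially decaying Fourier coefficients, while its lifespan depends only on the $L^2$ norm of the datum. This is the very norm that the stability estimate controls, so that estimate also makes the solution global. We obtain the theorem for every probability density in $L^2$, and with \eqref{eq:old} relaxed to
\begin{equation}\label{eq:new}
\sigma^2>\frac{2\ell}{\pi}\,A,\qquad A:=R+\frac{R^2}{2\ell}.
\end{equation}

The individual devices are known, and our contribution is the short proof that results from combining them. Exponential Fourier weights go back to Foias and Temam~\cite{FT}. They have been built into fixed-point arguments for the Navier--Stokes equations, for example in~\cite{ALN,BBT}, and applied to the noisy Kuramoto equation, a close relative of \eqref{eq:pde}, in~\cite{GPP}. Testing with the negative part is Stampacchia's truncation method. The stability estimate is that of~\cite[Section~2]{CJLW} with sharper constants. Beyond elementary facts on Fourier series and Sobolev spaces, we use only Gr\"onwall's inequality and Banach's fixed point theorem.

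Section~\ref{sec:energy} derives the energy inequality for smooth solutions. Section~\ref{sec:local} proves the bilinear bound, and deduces uniqueness and local existence. Section~\ref{sec:global} reads off smoothness and concludes with the full statement, Theorem~\ref{thm:main}.

\paragraph{Notation.}
Functions of $x$ are $2\ell$-periodic, and real-valued apart from Fourier modes. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(U)$, and $H^{-1}_{per}$ for the dual of $H^1_{per}$. The letter $C$ denotes a constant independent of $t$ and $k$. The map $u\mapsto G_u$ is periodic convolution with the kernel $K(y)=y\,\mathbf 1_{\{|y|\le R\}}$, $y\in U$. Since $\|K\|_\infty=R$, $\|K\|_1=R^2$ and $K$ is odd,
\begin{equation}\label{eq:G}
\|G_u\|_\infty\le R\|u\|_1,\qquad \|G_u\|_2\le R^2\|u\|_2,\qquad G_1=0 .
\end{equation}

As in~\cite{CJLW}, a \emph{weak solution} on $[0,T]$ is a function $\rho\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_{per})$ with $\rho_t\in L^2(0,T;H^{-1}_{per})$ and $\rho(0)=\rho_0$, such that
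\begin{equation}\label{eq:weak}
\int_0^T\langle\rho_t,\eta\rangle\,dt+\int_0^T\!\!\int_U(\nu\rho_x+\rho G_\rho)\,\eta_x\,dx\,dt=0
\qquad\text{for all }\eta\in L^2(0,T;H^1_{per}).
\end{equation}
No sign condition is imposed. Such a function is absolutely continuous in $t$ with values in $H^{-1}_{per}$, which gives meaning to $\rho(0)$.

\section{Nonnegativity and Stability via an Energy Inequality}\label{sec:energy}

We begin with the class of solutions that will be constructed below.

\begin{definition}
A \emph{smooth solution} on $[0,T)$ is a function $\rho\in C([0,T);L^2)$ that belongs to $C^1((0,T);C^m_{per})$ for every $m$ and satisfies \eqref{eq:pde}, with $\rho_0$ a probability density.
\end{definition}

\begin{proposition}\label{prop:energy}
Let $\rho$ be a smooth solution on $[0,T)$. Then each $\rho(t)$ is a probability density, and $\psi=\rho-\frac1{2\ell}$ satisfies
\begin{equation}\label{eq:energy}
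\frac{d}{dt}\|\psi\|_2^2+\nu\|\psi_x\|_2^2\le\frac{A^2}{\nu}\|\psi\|_2^2\qquad\text{on }(0,T).
\end{equation}
\end{proposition}

\begin{proof}
Integrating \eqref{eq:pde} over $U$ shows that $\int_U\rho\,dx=1$ at all times. Let $w$ be either $\min(\rho,0)$ or $\psi$. In both cases $\|w\|_2^2$ is continuous on $[0,T)$, with derivative $2\int_Uw\rho_t\,dx$ on $(0,T)$. Moreover, for $t>0$ the function $w$ is Lipschitz in $x$ and $\rho_xw_x=w_x^2$ a.e. Integration by parts gives
\begin{equation}\label{eq:identity}
\frac{d}{dt}\|w\|_2^2+2\nu\|w_x\|_2^2=-2\int_U\rho G_\rho\,w_x\,dx .
\end{equation}

Take first $w=\min(\rho,0)$. Then $\rho w_x=ww_x$ a.e., so the right side of \eqref{eq:identity} is at most $2\nu\|w_x\|_2^2+\frac1{2\nu}\|G_\rho\|_\infty^2\|w\|_2^2$. By \eqref{eq:G}, $\|G_\rho\|_\infty$ is bounded on compact subsets of $[0,T)$. Since $w(0)=0$, Gr\"onwall's inequality gives $w\equiv0$. Thus $\rho\ge0$, $\|\rho\|_1=1$ and $\|G_\rho\|_\infty\le R$.

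Now take $w=\psi$. By \eqref{eq:G},
\[
\|\rho G_\rho\|_2=\Bigl\|\psi G_\rho+\frac1{2\ell}G_\psi\Bigr\|_2\le A\|\psi\|_2 .
\]
So the right side of \eqref{eq:identity} is at most $\nu\|\psi_x\|_2^2+\frac{A^2}{\nu}\|\psi\|_2^2$.
\end{proof}

\begin{corollary}\label{cor:growth}
A smooth solution on $[0,T)$ satisfies
\begin{equation}\label{eq:growth}
\Bigl\|\rho(t)-\frac1{2\ell}\Bigr\|_2^2\le e^{\gamma t}\,\Bigl\|\rho_0-\frac1{2\ell}\Bigr\|_2^2,
\qquad \gamma:=\frac{A^2}{\nu}-\frac{\pi^2\nu}{\ell^2}.
\end{equation}
If $T<\infty$, it is a weak solution on $[0,T]$.
\end{corollary}

\begin{proof}
Since $\psi$ has mean zero, Parseval's identity gives $\|\psi_x\|_2\ge\frac\pi\ell\|\psi\|_2$, and \eqref{eq:growth} follows from \eqref{eq:energy}. If $T<\infty$, then $\rho\in L^\infty(0,T;L^2)$ by \eqref{eq:growth}, and integrating \eqref{eq:energy} gives $\rho\in L^2(0,T;H^1_{per})$. Hence $\rho_t$ is the $x$-derivative of $\nu\rho_x+\rho G_\rho\in L^2(0,T;L^2)$. This gives $\rho_t\in L^2(0,T;H^{-1}_{per})$ and \eqref{eq:weak}.
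\end{proof}

\subsection*{The Two Roles of Corollary~\ref{cor:growth}}
Whatever the sign of $\gamma$, the bound \eqref{eq:growth} prevents blow-up in finite time. The inequality $\gamma<0$ is exactly \eqref{eq:new}. In that regime the noise dissolves every cluster, however concentrated the initial opinions are. The condition is sufficient but is not claimed to be sharp. See~\cite{CGPS,MR} for the phase transition itself.

\section{Uniqueness and Local Existence}\label{sec:local}

Let $j$ and $k$ range over $\frac\pi\ell\mathbb Z$. For $u=\sum_k\hat u_ke^{ikx}\in L^2$ and $a\ge0$, put
\[
|u|_a=\Bigl(\sum_k e^{2a|k|}\,|\hat u_k|^2\Bigr)^{1/2}\in[0,\infty],
\]
so that $\|u\|_2=\sqrt{2\ell}\,|u|_0$. We fix $\mu=\pi\nu/(2\ell)$. Since every nonzero frequency has $|k|\ge\pi/\ell$,
\begin{equation}\label{eq:mu}
\mu|k|\le\tfrac12\nu k^2\qquad\text{for all }k.
\end{equation}

Testing \eqref{eq:weak} with $\phi(t)\cos kx$ and $\phi(t)\sin kx$ shows that the Fourier coefficients of a weak solution, which are absolutely continuous, satisfy
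\begin{equation}\label{eq:ode}
\hat\rho_k'=-\nu k^2\hat\rho_k+ik\,\widehat{(\rho G_\rho)}_k
\end{equation}
for a.e.\ $t$. Solving these linear equations, we see that every weak solution satisfies
\begin{equation}\label{eq:duhamel}
\rho=h+B(\rho,\rho),
\end{equation}
where the real-valued functions $h$ and $B(u,v)$ are defined by
\[
\hat h_k(t)=e^{-\nu k^2t}\,\widehat{(\rho_0)}_k,\qquad
\widehat{B(u,v)}_k(t)=\int_0^t ik\,e^{-\nu k^2(t-s)}\,\widehat{(uG_v)}_k(s)\,ds .
\]
The rest of the paper rests on the following estimate.

\begin{lemma}\label{lem:bilinear}
Let $c=\sqrt{2\ell}\,\|K\|_2$. For $u,v\in L^2$ and $a\ge0$,
\begin{equation}\label{eq:product}
|uG_v|_a\le c\,|u|_a|v|_a .
\end{equation}
For $u,v\in L^\infty(0,T;L^2)$ we have $B(u,v)\in C([0,T];L^2)$ and, for $\lambda\in\{0,\mu\}$,
\begin{equation}\label{eq:bilinear}
|B(u,v)(t)|_{\lambda t}^2\le\frac{c^2}{\nu}\int_0^t|u(s)|_{\lambda s}^2\,|v(s)|_{\lambda s}^2\,ds .
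\end{equation}
\end{lemma}

\begin{proof}
We have $uG_v=2\ell\sum_j\hat K_j\hat v_j\,e^{ijx}u$. Also $|e^{ijx}u|_a\le e^{a|j|}|u|_a$, because $|k+j|\le|k|+|j|$. The triangle and Cauchy--Schwarz inequalities now give
\[
|uG_v|_a\le2\ell\,|u|_a\sum_j|\hat K_j|\,e^{a|j|}|\hat v_j|\le c\,|u|_a|v|_a .
\]
Next put $f=uG_v$. By \eqref{eq:mu} and Cauchy--Schwarz,
\[
e^{2\lambda t|k|}\,\bigl|\widehat{B(u,v)}_k(t)\bigr|^2
\le\Bigl(\int_0^t|k|\,e^{-\nu k^2(t-s)/2}\;e^{\lambda s|k|}|\hat f_k(s)|\,ds\Bigr)^2
\le\frac1\nu\int_0^te^{2\lambda s|k|}|\hat f_k(s)|^2\,ds .
\]
Summing over $k$ and using \eqref{eq:product} gives \eqref{eq:bilinear}. For $\lambda=0$ the last display bounds $|\widehat{B(u,v)}_k(t)|^2$ by the summable sequence $\frac1\nu\int_0^T|\hat f_k|^2\,ds$. Each coefficient is continuous in $t$, so $B(u,v)\in C([0,T];L^2)$ by dominated convergence.
\end{proof}

The case $\lambda=0$ gives uniqueness, and the case $\lambda=\mu$ gives existence.

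\begin{proposition}[Uniqueness]\label{prop:unique}
Equation \eqref{eq:duhamel} has at most one solution in $L^\infty(0,T;L^2)$. In particular, a weak or smooth solution is determined by its initial datum.
\end{proposition}

\begin{proof}
The difference $\xi$ of two solutions $\rho,\tilde\rho$ equals $B(\xi,\rho)+B(\tilde\rho,\xi)$. By \eqref{eq:bilinear} with $\lambda=0$, we have $|\xi(t)|_0^2\le C\int_0^t|\xi(s)|_0^2\,ds$. Hence $\xi=0$ by Gr\"onwall's inequality. Weak solutions satisfy \eqref{eq:duhamel}, and smooth solutions are weak solutions by Corollary~\ref{cor:growth}.
\end{proof}

\begin{proposition}[Local existence]\label{prop:local}
Let $|\rho_0|_0\le M$ with $M>0$, and put $\tau=\tau(M)=\nu/(8cM)^2$. Then \eqref{eq:duhamel} has a solution $\rho\in C([0,\tau];L^2)$ with $|\rho(t)|_{\mu t}\le2M$ for $0\le t\le\tau$.
\end{proposition}

\begin{proof}
Let $X$ be the space of all $u\in C([0,\tau];L^2)$ for which $\|u\|_X=\sup_t|u(t)|_{\mu t}$ is finite. It is complete by Fatou's lemma. By \eqref{eq:mu} and \eqref{eq:bilinear},
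\[
\|h\|_X\le M,\qquad \|B(u,v)\|_X\le\frac1{8M}\,\|u\|_X\|v\|_X .
\]
So $u\mapsto h+B(u,u)$ maps the closed ball of radius $2M$ in $X$ into itself. Since $B(u,u)-B(v,v)=B(u-v,u)+B(v,u-v)$, its Lipschitz constant on that ball is at most $1/2$. Banach's theorem provides a fixed point.
\end{proof}

\section{Regularity and Global Existence}\label{sec:global}

Regularity requires no further estimate, since it is contained in the bound $|\rho(t)|_{\mu t}\le2M$.

\begin{corollary}\label{cor:smooth}
If $\rho_0$ is a probability density, the function $\rho$ of Proposition~\ref{prop:local} is a smooth solution on $[0,\tau)$.
\end{corollary}

\begin{proof}
By \eqref{eq:product}, $\rho G_\rho\in C([0,\tau];L^2)$ and $|\rho G_\rho(t)|_{\mu t}\le4cM^2$. So \eqref{eq:duhamel} shows that each $\hat\rho_k$ is $C^1$ and satisfies \eqref{eq:ode}. It follows that
\[
|\hat\rho_k(t)|+|\hat\rho_k'(t)|\le C(1+k^2)\,e^{-\mu t|k|}.
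\]
The series $\sum_k\hat\rho_k(t)e^{ikx}$ and $\sum_k\hat\rho_k'(t)e^{ikx}$ therefore converge in every $C^m_{per}$, uniformly for $t$ in compact subsets of $(0,\tau)$. Thus $\rho\in C^1((0,\tau);C^m_{per})$ for every $m$. The two sides of the equation in \eqref{eq:pde} are continuous, and they have the same Fourier coefficients by \eqref{eq:ode}. Finally, $\rho(0)=h(0)=\rho_0$.
\end{proof}

We can now prove the main theorem. It contains \cite[Theorem~4.5]{CJLW}, because $H^3_{per}\subset L^2$ and \eqref{eq:old} implies \eqref{eq:new}.

\begin{theorem}\label{thm:main}
Let $\rho_0\in L^2(U)$ be a probability density. There is a function $\rho$ on $U\times[0,\infty)$ which, for every $T>0$, is the unique weak solution of \eqref{eq:pde} on $[0,T]$. It has the following properties.
\begin{enumerate}
\item[(i)] \textup{(Regularity)} $\rho\in C^1((0,\infty);C^m_{per}(U))$ for every $m$, and in particular for $m=2$.
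\item[(ii)] \textup{(Nonnegativity)} $\rho(t)\ge0$ and $\int_U\rho(t)\,dx=1$ for every $t\ge0$.
\item[(iii)] \textup{(Stability)} If $\sigma^2>\frac{2\ell}{\pi}\bigl(R+\frac{R^2}{2\ell}\bigr)$, then the constant $\gamma$ in \eqref{eq:growth} is negative, and
\[
\Bigl\|\rho(t)-\frac1{2\ell}\Bigr\|_2\le e^{-|\gamma|t/2}\,\Bigl\|\rho_0-\frac1{2\ell}\Bigr\|_2\qquad\text{for all }t\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T^*$ be the supremum of those $T$ for which a smooth solution with datum $\rho_0$ exists on $[0,T)$. By Corollary~\ref{cor:smooth}, $T^*>0$. By Proposition~\ref{prop:unique}, these solutions are restrictions of a single smooth solution $\rho$ on $[0,T^*)$.

Suppose that $T^*<\infty$. By \eqref{eq:growth} there is an $M$ with $|\rho(t)|_0\le M$ for all $t<T^*$. Choose $t_0\in(0,T^*)$ with $t_0+\tau(M)>T^*$. Since $\rho(t_0)$ is a probability density, Corollary~\ref{cor:smooth} gives a smooth solution on $[t_0,t_0+\tau(M))$ that starts from it. This solution agrees with $\rho$ on $[t_0,T^*)$ by Proposition~\ref{prop:unique}. It therefore extends $\rho$ as a smooth solution beyond $T^*$, a contradiction.

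Hence $T^*=\infty$, which proves (i). Proposition~\ref{prop:energy} gives (ii). Corollary~\ref{cor:growth} gives (iii) and shows that $\rho$ is a weak solution on every $[0,T]$. Proposition~\ref{prop:unique} shows that there is no other.
\end{proof}

\begin{remark}[The initial time]
For $\rho_0\in H^3_{per}$ the solution is also classical up to $t=0$. Indeed, multiply the weight $e^{a|k|}$ in the definition of $|\cdot|_a$ by $(1+|k|)^3$. The new weight is still submultiplicative, so Lemma~\ref{lem:bilinear} and Proposition~\ref{prop:local} hold, by the same proofs, with $H^3_{per}$ in place of $L^2$. The resulting local solution is $\rho$, by Proposition~\ref{prop:unique}. Together with (i) and \eqref{eq:pde}, this gives
\[
\rho\in C([0,\infty);H^3_{per})\cap C^1([0,\infty);H^1_{per}),
\]
so $\rho$, $\rho_t$, $\rho_x$ and $\rho_{xx}$ are continuous on $U\times[0,\infty)$. The time interval in (i) must nevertheless be open, both here and in~\cite{CJLW}. If $\rho_t(0)\in C^2_{per}$, then $\nu\rho_0''=\rho_t(0)-(\rho_0G_{\rho_0})'\in H^2_{per}$, which forces $\rho_0\in H^4_{per}$.
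\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ALN}
{\sc D.~M. Ambrose, M.~C. Lopes Filho, and H.~J. Nussenzveig Lopes}, {\em Existence and analyticity of the Lei--Lin solution of the Navier--Stokes equations on the torus}, arXiv:2205.12383.

\bibitem{BBT}
{\sc H.~Bae, A.~Biswas, and E.~Tadmor}, {\em Analyticity and decay estimates of the Navier--Stokes equations in critical Besov spaces}, Arch. Ration. Mech. Anal., 205 (2012), pp.~963--991.

\bibitem{CGPS}
{\sc J.~A. Carrillo, R.~S. Gvalani, G.~A. Pavliotis, and A.~Schlichting}, {\em Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus}, Arch. Ration. Mech. Anal., 235 (2020), pp.~635--690.

\bibitem{CSS}
{\sc J.~A. Carrillo, Y.~Salmaniw, and J.~Skrzeczkowski}, {\em Well-posedness of aggregation-diffusion systems with irregular kernels}, arXiv:2406.09227.

\bibitem{CJLW}
{\sc B.~Chazelle, Q.~Jiu, Q.~Li, and C.~Wang}, {\em Well-posedness of the limiting equation of a noisy consensus model in opinion dynamics}, J. Differential Equations, 263 (2017), pp.~365--397. Statements are quoted from the arXiv version of October 2015.

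\bibitem{FT}
{\sc C.~Foias and R.~Temam}, {\em Gevrey class regularity for the solutions of the Navier--Stokes equations}, J. Funct. Anal., 87 (1989), pp.~359--369.

\bibitem{GPY}
{\sc J.~Garnier, G.~Papanicolaou, and T.-W. Yang}, {\em Consensus convergence with stochastic effects}, arXiv:1508.07313.

\bibitem{GPP}
{\sc G.~Giacomin, K.~Pakdaman, and X.~Pellegrin}, {\em Global attractor and asymptotic dynamics in the Kuramoto model for coupled noisy phase oscillators}, arXiv:1107.4501.

\bibitem{GHLP}
{\sc V.~Giunta, T.~Hillen, M.~A. Lewis, and J.~R. Potts}, {\em Local and global existence for non-local multi-species advection-diffusion models}, arXiv:2106.06383.

\bibitem{HK}
{\sc R.~Hegselmann and U.~Krause}, {\em Opinion dynamics and bounded confidence: models, analysis, and simulation}, J. Artif. Soc. Soc. Simul., 5 (2002).

\bibitem{KS}
{\sc G.~Karch and Y.~Soga}, {\em Aggregation--diffusion equations with regular or repulsive interactions: Gaussian and self-similar asymptotics}, arXiv:2609.21456.

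\bibitem{MR}
{\sc K.~Mun and M.~Rosenzweig}, {\em Phase transitions in Doi--Onsager, noisy transformer, and other multimodal models}, arXiv:2604.16288.

\bibitem{WLEC}
{\sc C.~Wang, Q.~Li, W.~E, and B.~Chazelle}, {\em Noisy Hegselmann--Krause systems: phase transition and the $2R$-conjecture}, J. Stat. Phys., 166 (2017), pp.~1209--1225.

\end{thebibliography}
\end{document}
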